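# A short proof of the exponential accuracy of optimal balance, with the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gottwald, Mohamad and Oliver proved that optimal balance, with an analytic potential and a ramp function of Gevrey class 2, has error $O(\exp(-c\varepsilon^{-1/3}))$. We give a short, self-contained proof in which the only nontrivial estimate is one induction in a weighted $C^N$ norm. The proof gives the better bound $O(\exp(-c\varepsilon^{-1/2}))$, and gives $O(\exp(-c\varepsilon^{-1/s}))$ for ramps and potentials of any Gevrey class $s>1$. We also show that these exponents are optimal.

## 1. Introduction

### 1.1 Setting

Let $J$ be the canonical symplectic matrix on $\mathbb R^{2d}$, so that $J^{\mathsf T}=-J$ and $J^2=-I$. We write $|\cdot|$ for the Euclidean norm and the associated operator norm, and $D$ for the derivative in $q$. The system
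$$\dot q=p,\qquad \dot p=Jp-\varepsilon\nabla V(q)$$
has approximate slow manifolds $p=G_n(q)$, where
$$
G_n=\varepsilon\sum_{k=0}^n\varepsilon^k g_k,\qquad g_0=-J\nabla V,\qquad g_{k+1}=-J\sum_{i+j=k}Dg_i\,g_j. \tag{1}
$$

*Optimal balance*, introduced by Viúdez and Dritschel [10], computes a point near these manifolds without using (1). Given $a>0$ and a base point $q^*$, one sets $T=a/\varepsilon$, solves
$$
\dot q=p,\qquad \dot p=Jp-\varepsilon\rho(t/T)\nabla V(q),\qquad p(0)=0,\qquad q(T)=q^*, \tag{2}
$$
and returns $p(T)$. We call $\rho\in C^\infty([0,1])$ a *flat ramp* if
$$\rho(0)=0,\qquad \rho(1)=1,\qquad \rho^{(i)}(0)=\rho^{(i)}(1)=0\quad\text{for all } i\ge1 .$$

A smooth function $h$ is of *Gevrey class $G^s$* on a set $Y$ if there are constants $C,B$ with
$$\sup_Y|\partial^\alpha h|\le CB^{|\alpha|}(\alpha!)^s\quad\text{for all multi-indices }\alpha .$$
A function that is analytic near a compact set is of class $G^1$ on that set, and hence of class $G^s$ for every $s\ge 1$.

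### 1.2 Previous results

The best previous result that I know of is the following.

**Theorem A** (Gottwald, Mohamad and Oliver [3, Theorem 4]). *Let $\rho$ be a flat ramp of class $G^2$, and let $a>0$. Consider solutions of (2) with $\varepsilon\le1$ whose positions $q(t)$ stay in a ball $B_{R/2}(z_0)$, and suppose that $V$ is analytic on $B_R(z_0)$. Then there are constants $c,C>0$ and integers $n=n(\varepsilon)$ such that*
$$|p(T)-G_n(q^*)|\le C\exp(-c\varepsilon^{-1/3}).$$

The proof in [3] expands the slow manifold of (2) in powers of $\varepsilon$. It writes each coefficient as a pairing of a vector that depends only on $\rho$ with a vector that depends only on $V$, both built recursively from direct sums and tensor products.

- The $\rho$-vectors are bounded using a hierarchy of function classes and two combinatorial inequalities [3, Lemmas 5, 9 and 10].
- The $V$-vectors are bounded using Cauchy estimates on shrinking balls and the asymptotics of the Schröder numbers [3, Lemmas 6 and 7].

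Masur, Mohamad and Oliver [5, §4] later used the same argument and obtained the same exponent. I know of no other proof.

That argument gives the exponent $1/(s+1)$ for ramps of class $G^s$ with $s\ge2$, and does not apply for $s<2$ [3, Remark 1]. Whether this restriction and this exponent are sharp is left open in [3, §7].

There are earlier exponential estimates in related settings. Cotter [1], building on Cotter and Reich [2], treats analytic ramps with exponentially decaying tails. Nenciu [8] treats linear adiabatic problems with Gevrey dependence on time.

### 1.3 What is new

**Theorem 1.** *Let $s>1$ and $a>0$, and let $\rho$ be a flat ramp of class $G^s$. Let $V$ be smooth near a compact set $K\subset\mathbb R^{2d}$, with $\nabla V$ of class $G^s$ on $K$. There are constants $\kappa,C,C'>0$, depending only on $s,a,\rho,V,K$, with the following property. For every $\varepsilon>0$, every solution of (2) with $q([0,T])\subset K$ satisfies*
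$$
|p(T)-G_n(q^*)|\le C\varepsilon\,(n+1)\,2^{-n}\qquad\text{for all integers } 0\le n\le\kappa\varepsilon^{-1/s}. \tag{3}
$$
*In particular, for $n=\lfloor\kappa\varepsilon^{-1/s}\rfloor$,*
$$
|p(T)-G_n(q^*)|\le C'\varepsilon\exp\bigl(-\tfrac{\kappa}{2}\,\varepsilon^{-1/s}\bigr). \tag{4}
$$

Theorem A follows by taking $s=2$ and $K=\overline{B_{R/2}(z_0)}$, because $\varepsilon^{-1/2}\ge\varepsilon^{-1/3}$ for $\varepsilon\le1$.

The main contribution is the proof, which is contained in Section 2. Lemma 2 replaces the tensor formalism and all five lemmas listed above. Its proof uses only the Leibniz rule and a geometric series.

The simplification comes from not separating $\rho$ from $V$, and this also explains the better exponent. Each term of the $k$-th coefficient contains $k$ derivatives of $\rho\nabla V$ in total. Separate estimates pay for these derivatives twice: about $k^{2k}$ as if all of them fell on $\rho$, and about $k^k$ as if all of them fell on $\nabla V$. A joint estimate pays only $k^{2k}$.

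Section 3, which is not needed for Theorem 1, proves a converse. Together the two results answer both sharpness questions of [3, §7].

**Credit for the ingredients.** The expansion (6) and the Gronwall argument are those of [3]. Truncation at an $\varepsilon$-dependent order is the classical method of Nekhoroshev [7] and Neishtadt [6]. The norm in Lemma 2 is a truncated Cauchy majorant series. Similar untruncated norms are standard in Gevrey theory; see Marco and Sauzin [4]. The choice of weight reflects a known principle, used for example by Popov [9]: up to order $N$, a $G^s$ function behaves like an analytic function with radius of convergence about $N^{1-s}$.

## 2. Proof of Theorem 1

Use the slow time $\tau=\varepsilon t\in[0,a]$ and put $v=p/\varepsilon$. Then (2) becomes
$$
q'=v,\qquad \varepsilon v'=J\bigl(v-f_0(q,\tau)\bigr),\qquad v(0)=0,\qquad q(a)=q^*, \tag{5}
$$
where $f_0(q,\tau)=-\rho(\tau/a)J\nabla V(q)$. Define
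$$
f_{k+1}=-J\Bigl(\partial_\tau f_k+\sum_{i+j=k}Df_i\,f_j\Bigr),\qquad k\ge0. \tag{6}
$$

Let $X=K\times[0,a]$. Multiplying the Gevrey bounds for $\rho$ and $\nabla V$ gives constants $C_0,B\ge1$ such that
$$
\sup_X|\partial^\alpha f_0|\le C_0B^{|\alpha|}(\alpha!)^s \tag{7}
$$
for all multi-indices $\alpha$ in the $2d+1$ variables $(q,\tau)$.

### 2.1 The coefficient bound

**Lemma 2.** *There is a constant $A\ge1$ such that, for all $k\ge0$,*
$$|f_k|+|\partial_\tau f_k|+|Df_k|\le\bigl(A(k+1)^s\bigr)^{k+1}\quad\text{on }X.$$

*Proof.* Fix an integer $N\ge1$ and set
$$r=\frac1{2BN^{s-1}},\qquad L=\frac Nr=2BN^s .$$
For a smooth scalar or vector function $u$ and $0\le m\le N$, let
$$\|u\|_m=\sum_{|\alpha|\le m}\frac{r^{|\alpha|}}{\alpha!}\,\sup_X|\partial^\alpha u| .$$
This quantity is nondecreasing in $m$. We need three facts about it.

**(a)** We have $\alpha!\le N^{|\alpha|}$ when $|\alpha|\le N$. So (7) gives a bound that does not depend on $N$:
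$$\|f_0\|_N\le C_0\sum_\alpha 2^{-|\alpha|}=2^{2d+1}C_0=:M .$$

**(b)** If $h$ is scalar, then $\|hu\|_m\le\|h\|_m\|u\|_m$. This follows from the Leibniz rule in the form
$$\frac{\partial^\alpha(hu)}{\alpha!}=\sum_{\beta+\gamma=\alpha}\frac{\partial^\beta h}{\beta!}\,\frac{\partial^\gamma u}{\gamma!}.$$

**(c)** Let $\partial_\mu$ run over the $2d+1$ first-order partial derivatives. For $1\le m\le N$, shifting the summation index gives
$$\sum_\mu\|\partial_\mu u\|_{m-1}=\sum_{|\alpha|\le m}\frac{|\alpha|}{r}\,\frac{r^{|\alpha|}}{\alpha!}\,\sup_X|\partial^\alpha u|\le L\|u\|_m .$$

By (b) and (c),
$$\|\partial_\tau f_k\|_{m-1}\le L\|f_k\|_m,\qquad \|Df_i\,f_j\|_{m-1}\le L\|f_i\|_m\|f_j\|_m .$$
Put $b_k=\|f_k\|_{N-k}$, and apply these bounds to (6) with $m=N-k$. Since $J$ is an isometry,
$$b_0\le M,\qquad b_{k+1}\le L\Bigl(b_k+\sum_{i+j=k}b_ib_j\Bigr)\quad(0\le k<N).$$
The sums $S_k=\sum_{i\le k}(6ML)^{-i}b_i$ therefore satisfy
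$$S_0\le M,\qquad S_{k+1}\le M+\frac{S_k+S_k^2}{6M}\quad(0\le k<N).$$
As $2M+4M^2\le6M^2$, induction gives $S_k\le2M$. Hence $b_k\le2M(6ML)^k$ for $0\le k\le N$.

Given $k$, now choose $N=k+1$, so that $b_k=\|f_k\|_1$. Since $1\le 1/r\le L$, we have on $X$
$$|f_k|+|\partial_\tau f_k|+|Df_k|\le \frac{b_k}r\le(6ML)^{k+1}=\bigl(12MB\,(k+1)^s\bigr)^{k+1}.$$
This is the claim, with $A=12MB$. ∎

### 2.2 The error estimate

Set $\kappa=\frac12(4A)^{-1/s}$, and let $0\le n\le\kappa\varepsilon^{-1/s}$. For $1\le k\le n$ we have $\varepsilon A(k+1)^s\le\varepsilon A(2n)^s\le\frac14$. So Lemma 2 gives, on $X$ and for $0\le k\le n$,
$$
\varepsilon^k\bigl(|f_k|+|\partial_\tau f_k|+|Df_k|\bigr)\le A(k+1)^s4^{-k}\le A_12^{-k}, \tag{8}
$$
where $A_1=A\sup_{k\ge0}(k+1)^s2^{-k}\ge1$. Define
$$F=\sum_{k=0}^n\varepsilon^kf_k,\qquad w(\tau)=v(\tau)-F(q(\tau),\tau).$$

**End points.** By (6), each component of $f_k$ is a fixed polynomial in the components of $f_0$ and their partial derivatives. Thus $f_k(q,\tau)$ depends on $\rho$ only through the numbers $\rho^{(i)}(\tau/a)$, $i\ge0$.

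At $\tau=0$ these numbers are the same as for $\rho\equiv0$, for which $f_k=0$. At $\tau=a$ they are the same as for $\rho\equiv1$, for which (6) reduces to (1) and $f_k=g_k$. Therefore
$$
w(0)=0,\qquad \varepsilon w(a)=p(T)-G_n(q^*). \tag{9}
$$

**The equation for $w$.** By (5) and the chain rule,
$$
w'=\varepsilon^{-1}Jw-DF\,w-E,\qquad E:=\partial_\tau F+DF\,F-\varepsilon^{-1}J(F-f_0). \tag{10}
$$
The recursion (6) cancels the terms of order $\varepsilon^0,\dots,\varepsilon^{n-1}$ in $E$, and leaves
$$E=\varepsilon^n\partial_\tau f_n+\sum_{\substack{0\le i,j\le n\\ i+j\ge n}}\varepsilon^{i+j}Df_i\,f_j .$$
By (8), on $X$ we have $|DF|\le2A_1$ and
$$|E|\le A_12^{-n}+A_1^2\sum_{i=0}^n\ \sum_{j\ge n-i}2^{-i-j}\le3A_1^2(n+1)2^{-n}.$$

**Conclusion.** The matrices $e^{\tau J/\varepsilon}$ are orthogonal and $w(0)=0$. So Duhamel's formula for (10) gives
$$|w(\tau)|\le a\sup_X|E|+2A_1\int_0^\tau|w|\qquad(0\le\tau\le a).$$
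By Gronwall's inequality,
$$|w(a)|\le3aA_1^2e^{2aA_1}(n+1)2^{-n}.$$
Together with (9), this proves (3).

Finally, $\log2>\frac12$, so $(n+1)2^{-n}$ is at most a constant times $e^{-(n+1)/2}$. For $n=\lfloor\kappa\varepsilon^{-1/s}\rfloor$ we have $n+1>\kappa\varepsilon^{-1/s}$, and (4) follows. ∎

*Remark (finite order).* The algebraic estimate of [3, Theorem 2] needs no growth bound on the coefficients. Suppose that $\rho\in C^{n+2}$ and $V\in C^{n+3}$, that the flatness conditions hold up to order $n$, and that $q$ stays in $K$. Run the argument above with $F$ truncated at order $n+1$. For $\varepsilon\le 1$, $DF$ is bounded, $E$ and $w(0)$ are $O(\varepsilon^{n+1})$, and $\varepsilon F(q^*,a)=G_n(q^*)+O(\varepsilon^{n+2})$. Hence $p(T)-G_n(q^*)=O(\varepsilon^{n+2})$. This is the argument of [3]. The statement there lists one derivative fewer, but its proof also differentiates $f_{n+1}$.

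## 3. The exponent is optimal

For a linear potential the error is exactly a Fourier integral; a related explicit example appears in [5, §3]. The classical link between Fourier decay and Gevrey regularity then gives a converse to Theorem 1.

Let $V(q)=\nu\cdot q$ with $|\nu|=1$. Let $\rho\in C^1([0,1])$ satisfy $\rho(0)=0$ and $\rho(1)=1$. Then $G_n=-\varepsilon J\nu$ for every $n$. The equation for $p$ does not involve $q$, so (2) has exactly one solution for each $\varepsilon$.

The function $w=v-f_0$ satisfies
$$
w'=\varepsilon^{-1}Jw+a^{-1}\rho'(\tau/a)J\nu,\qquad w(0)=0. \tag{11}
$$
Hence $|v|\le\sup|\rho|+\int_0^1|\rho'|$. For fixed $q^*$, the trajectories therefore lie in a ball that does not depend on $\varepsilon$, as Theorem 1 requires.

**Proposition 3.** *In this example, suppose that for some $\sigma\ge1$ and $c,C>0$,*
$$|p(T)-G_n(q^*)|\le C\exp(-c\varepsilon^{-1/\sigma})\qquad\text{for all }0<\varepsilon\le1 .$$
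*Then $\sigma>1$, and $\rho$ is a flat ramp of class $G^\sigma$.*

*Proof.* Extend $\rho$ by $0$ to the left of $[0,1]$ and by $1$ to the right. Let $\varphi=\rho'$ and $\hat\varphi(\xi)=\int e^{-i\xi\theta}\varphi(\theta)\,d\theta$. By (11),
$$w(a)=\int_0^1e^{T(1-\theta)J}J\nu\;\varphi(\theta)\,d\theta .$$
Now $e^{xJ}=\cos x\,I+\sin x\,J$, and the vectors $\nu$ and $J\nu$ are orthonormal. It follows that
$$|p(T)-G_n(q^*)|=\varepsilon|w(a)|=\varepsilon\,|\hat\varphi(a/\varepsilon)| .$$

The function $|\hat\varphi|$ is bounded and even. The hypothesis therefore gives constants $C_1,\gamma>0$ such that
$$|\hat\varphi(\xi)|\le C_1\exp(-2\sigma\gamma|\xi|^{1/\sigma})\qquad(\xi\in\mathbb R).$$
Take $y=\gamma|\xi|^{1/\sigma}$ in the inequality $y^k\le k!\,e^y$ and raise it to the power $\sigma$. This gives
$$|\xi|^k\le\gamma^{-\sigma k}(k!)^\sigma\exp(\sigma\gamma|\xi|^{1/\sigma}).$$
Hence $\int|\xi|^k|\hat\varphi(\xi)|\,d\xi\le C_2\gamma^{-\sigma k}(k!)^\sigma$ for all $k\ge0$.

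By Fourier inversion, $\varphi$ agrees almost everywhere with a function of class $G^\sigma$ on $\mathbb R$. So its bounded primitive $\rho$ is of class $G^\sigma$ on $\mathbb R$. Since $\rho$ is constant on each side of $[0,1]$, it is a flat ramp. If $\sigma=1$, then $\rho$ would be analytic on $\mathbb R$ and zero on a half-line, which contradicts $\rho(1)=1$. ∎

Theorem 1 and Proposition 3 together show the following for $s>1$: **a ramp achieves the exponent $1/s$ for all analytic potentials if and only if it is flat and of class $G^s$.** No ramp achieves the exponent $1$ for all analytic potentials.

**Corollary 4.** *For the ramp used in [3],*
$$\rho(\theta)=\frac{e^{-1/\theta}}{e^{-1/\theta}+e^{-1/(1-\theta)}},$$
*the exponent $1/3$ in Theorem A can be replaced by $1/2$. No larger exponent is valid for all analytic potentials.*

*Proof.* This ramp is flat and of class $G^2$ [3, §6 and Appendix B], so Theorem 1 gives the exponent $1/2$.

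By Proposition 3, a larger exponent would force $\rho$ to be of class $G^\sigma$ for some $1<\sigma<2$. Taylor's formula at $0$ would then give constants $C,B$ with $\rho(\theta)\le C(B\theta)^k(k!)^{\sigma-1}$ for all $k$ and all $\theta\in(0,1)$. The denominator of $\rho$ is less than $1$, so $\rho(\theta)\ge e^{-1/\theta}$. Taking $\theta=1/k$ yields
$$e^{-k}\le C\,(Bk^{\sigma-2})^k,$$
which is false for large $k$. ∎
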